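\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\df}{\mathfrak{d}}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Local $\gamma$-vectors via nested subspaces]
{Local $\gamma$-vectors of Barycentric Subdivisions via Nested Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juhnke-Kubitzke, Murai and Sieg deduced from a theorem of Ehrenborg and Karu on the
$\mathbf{cd}$-index that barycentric subdivisions of CW-regular subdivisions of a simplex
have nonnegative local $\gamma$-vectors. We give a short proof that uses only cellular
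cohomology and linear algebra. It recasts Karu's induction in terms of nested families of
subspaces, where the required inequality comes from an inclusion. We also condense their
proof of the characterization of local $h$-vectors of quasi-geometric subdivisions.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the enumeration of faces is to understand how the $h$-vector of a
simplicial complex changes under subdivision. Stanley \cite{Sta92} split this change into
contributions of the individual faces, the \textbf{local $h$-vectors}. He proved that they
are symmetric, and that they are nonnegative for quasi-geometric subdivisions. Chan
\cite{Chan} determined which vectors arise from topological and from regular subdivisions.
Juhnke-Kubitzke, Murai and Sieg \cite{JMS} added two theorems to this theory. The first
treats the quasi-geometric case.

\begin{thm}[{\cite[Theorem 1.1]{JMS}}]\label{thm:char}
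Let $d\geq1$. A vector $(\ell_0,\ldots,\ell_d)\in\ZZ^{d+1}$ is the local $h$-vector of a
quasi-geometric subdivision of the $(d-1)$-simplex if and only if $\ell_0=0$ and
$\ell_i=\ell_{d-i}\geq0$ for all $i$.
\end{thm}

The second lies deeper and is our main subject. Athanasiadis \cite{Ath12} encoded the local
$h$-vector in a \textbf{local $\gamma$-vector} and, strengthening Gal's conjecture on flag
spheres, conjectured its nonnegativity for flag vertex-induced subdivisions. The following
result answers his Question~6.2.

\begin{thm}[{\cite[Theorem 1.3]{JMS}}]\label{thm:main}
For every CW-regular subdivision $\Gamma$ of a simplex, the barycentric subdivision
$\sd(\Gamma)$ has a nonnegative local $\gamma$-vector.
\end{thm}

The proof in \cite{JMS} has three ingredients: an expansion of the local $h$-polynomial,
obtained by induction from Stanley's locality formula; Zhang's theorem on derangement
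polynomials \cite{Zhang}; and the nonnegativity of the $\mathbf{cd}$-index of
near-Gorenstein* posets \cite[Theorem 2.5]{EK}. The difficulty is in the last one. It
extends Karu's theorem \cite{Karu} and is proved with Cohen--Macaulay sheaves on a poset
and on its order complex, together with their duality theory. Murai and Yanagawa \cite{MY}
gave a version in commutative algebra. Recently Choi \cite{Choi} proved Gal's conjecture
for all flag spheres, using $\ell^2$-Betti numbers and division rings of group algebras.

We assume none of these results. One generating function replaces the first two
ingredients. In place of the third we prove directly the following inequality between a
cell and one of its facets. It is also a consequence of \cite{EK}; for stronger
inequalities in the case of polytopes see \cite{BE}.

\begin{thm}\label{thm:facet}
Let $\tau$ be a cell of dimension $n\geq1$ in a regular CW-complex and let $\kappa$ be an
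$(n-1)$-dimensional face of $\tau$. Then
\[
h(\sd(\partial\tau),x)-(1+x)\,h(\sd(\partial\kappa),x)
\]
is a nonnegative combination of the polynomials $x^k(1+x)^{n-2k}$, $0\leq k\leq n/2$.
\end{thm}

The shape of our induction is due to Karu: the families $C$ and $D$ in
Lemma~\ref{lem:step} correspond to his two operations on sheaves, and like him we obtain
$D$ as the kernel of a generic map. The simplification comes from running the induction
upwards from the vertices, instead of downwards from the facets. It then stays within
families of subspaces $U_\pi$ of one vector space that grow with the cell $\pi$, and
Theorem~\ref{thm:facet} reduces to the inclusions $U_\kappa\subseteq U_\tau$. No duality
theorem for sheaves and no separate theory for balls is needed. Flag vectors and
noncommutative polynomials disappear as well: the enumeration rests on the one-line
identity \eqref{eq:key}.

Section~\ref{sec:prelim} fixes notation and proves the one topological lemma that we need.
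Section~\ref{sec:char} proves Theorem~\ref{thm:char}. The construction there is that of
\cite{JMS}, and we only shorten its verification. Section~\ref{sec:bary}, which is
independent of Section~\ref{sec:char}, proves Theorems~\ref{thm:main} and~\ref{thm:facet}.

\section{Preliminaries}\label{sec:prelim}

All complexes are finite, and $V$ is a set with $d\geq1$ elements.

\subsection{Face numbers}
The \textbf{$h$-polynomial} of a simplicial complex $\Delta$ of dimension $n-1$ is
\begin{equation}\label{eq:h}
h(\Delta,x)=\sum_{E\in\Delta}x^{|E|}(1-x)^{n-|E|}.
\end{equation}
It is multiplicative under joins. It equals $1$ for a simplex, and $1+x+\cdots+x^{n}$ for
the boundary of an $n$-simplex. We write $\GG_n$ for the set of nonnegative linear
combinations of the polynomials $x^k(1+x)^{n-2k}$, $0\leq k\leq n/2$. Clearly
$\GG_m\GG_n\subseteq\GG_{m+n}$.

\subsection{Regular CW-complexes}
A CW-complex $X$ is \textbf{regular} if its characteristic maps are homeomorphisms onto
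the closed cells. Cells are nonempty. The closure $\overline\tau$ and the boundary
$\partial\tau$ of a cell are subcomplexes. We write $\pi\leq\tau$ if
$\pi\subseteq\overline\tau$, and $\pi\lessdot\tau$ if in addition $\dim\pi=\dim\tau-1$.
The \textbf{barycentric subdivision} $\sd(X)$ is the simplicial complex of chains of cells,
including the empty chain. It is homeomorphic to $X$.

We fix an infinite field $\kk$ of characteristic $2$, which spares us all signs. The
incidence number of $\rho$ and $\pi$ is $\pm1$ if $\rho\lessdot\pi$ and $0$ otherwise
\cite[Chapter V]{LW}. So for cochains with values in a $\kk$-vector space the cellular
coboundary is
\[
(\delta v)(\pi)=\sum_{\rho\lessdot\pi}v(\rho).
\]

\begin{lem}\label{lem:interval}
Let $\rho<\tau$ be cells. The cochains on $\overline\tau$ that are supported on the cells
$\pi\geq\rho$ form an exact complex. In particular,
$\sum_{\rho\leq\pi\leq\tau}(-1)^{\dim\pi}=0$.
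\end{lem}

\begin{proof}
This is the cochain complex of the pair $(\overline\tau,Y)$, where $Y$ is the subcomplex
of cells $\pi\not\geq\rho$. It suffices to show that $Y$ is contractible. Choose a point
$a\in\rho$. For $\rho\leq\pi\leq\tau$, identify $\overline\pi$ with a Euclidean ball.
Pushing points away from $a$ along rays is a deformation retraction of
$\overline\pi\setminus\{a\}$ onto $\partial\pi\setminus\{a\}$. Doing this for all such
$\pi$, in order of decreasing dimension, deforms $\overline\tau\setminus\{a\}$ onto $Y$.
Finally, $\overline\tau\setminus\{a\}$ is a ball minus a boundary point, hence
contractible.
\end{proof}

\subsection{Subdivisions and local $h$-vectors}
A \textbf{CW-regular subdivision} of the simplex $2^V$ is a regular CW-complex $\Gamma$ in
which every cell $\tau$ is assigned a nonempty \textbf{carrier} $\sigma(\tau)\subseteq V$,
subject to the following condition. For $\emptyset\neq F\subseteq V$, the cells with
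$\sigma(\tau)\subseteq F$ form a subcomplex $\Gamma_F$ homeomorphic to a ball of dimension
$|F|-1$, and its boundary $\partial\Gamma_F$ consists of the cells with
$\sigma(\tau)\subsetneq F$.

If $\Gamma$ is simplicial, we simply call it a \textbf{subdivision}, and we put
$\sigma(\emptyset)=\emptyset$ and $\Gamma_\emptyset=\{\emptyset\}$. A subdivision is
\textbf{quasi-geometric} if $|E|\leq|\bigcup_{v\in E}\sigma(v)|$ for every face $E$. For
any CW-regular subdivision $\Gamma$, we make $\sd(\Gamma)$ a subdivision by giving each
nonempty chain the carrier of its largest cell. Then $\sd(\Gamma)_F=\sd(\Gamma_F)$.

The \textbf{local $h$-polynomial} of a subdivision $\Delta$ of $2^V$ is
\begin{equation}\label{eq:local}
\ell_V(\Delta,x)=\sum_{F\subseteq V}(-1)^{|V\setminus F|}h(\Delta_F,x).
\end{equation}
Its coefficients form the local $h$-vector, and its coordinates with respect to the
polynomials $x^k(1+x)^{d-2k}$ form the local $\gamma$-vector. Thus Theorem~\ref{thm:main}
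asserts that $\ell_V(\sd(\Gamma),x)\in\GG_d$.

\section{Characterization of local $h$-polynomials}\label{sec:char}

The necessity of the conditions in Theorem~\ref{thm:char} is Stanley's theorem
\cite{Sta92}. For sufficiency two moves are enough. The first is due to Chan \cite{Chan}.
The second performs in one step the two operations that are composed in
\cite[Lemma 3.2]{JMS}.

\begin{lem}\label{lem:moves}
Let $\Gamma$ be a quasi-geometric subdivision of $2^V$ with local $h$-polynomial $\ell(x)$.
\begin{enumerate}
\item Some quasi-geometric subdivision of the $(d+1)$-simplex has local $h$-polynomial
$x\,\ell(x)$.
\item If $d\geq3$, some quasi-geometric subdivision of $2^V$ has local $h$-polynomial
$\ell(x)+x+x^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Join $\Gamma$ with an edge subdivided at its midpoint, taking unions of carriers. The
restrictions of the join are the joins of the restrictions, so \eqref{eq:local} is
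multiplied by $(1+x)-1-1+1=x$. The inequality that defines quasi-geometric subdivisions is
additive under joins.

(2) Choose $F\subset V$ with $|F|=d-1$ and a facet $G$ of $\Gamma_F$. Take new vertices $w$
and $z$, let $S$ be the boundary of the simplex on $G\cup\{w\}$, and put
$\Gamma'=\Gamma\cup(z*S)$. Give the carrier $V$ to $G$ and to all faces containing $z$, and
the carrier $F$ to the other faces containing $w$. Then $\Gamma'$ is a ball, since a
subdivided simplex has been glued to $\Gamma$ along the boundary facet $G$. The restriction
$\Gamma'_F$ is the stellar subdivision of $\Gamma_F$ at $G$, and the restrictions to the
other proper subsets of $V$ are unchanged. Hence $\Gamma'$ is a subdivision.

It is quasi-geometric: old vertices keep their carriers because $|G|\geq2$, and every new
face contains $z$, or else contains $w$ and has at most $d-1$ vertices. Since $z*S$ meets
$\Gamma$ in $2^G$, formula \eqref{eq:h} gives
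\begin{align*}
h(\Gamma',x)-h(\Gamma,x)&=h(S,x)-(1-x),\\
h(\Gamma'_F,x)-h(\Gamma_F,x)&=h(S,x)-1-x^{d-1}.
\end{align*}
By \eqref{eq:local}, the local $h$-polynomial grows by the difference, which is
$x+x^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, sufficiency]
For $d=1$ take a point, and for $d=2$ a path with $\ell_1$ interior vertices. For $d\geq3$,
realize $\sum_{i=2}^{d-2}\ell_ix^{i-1}$ on the $(d-3)$-simplex by induction. Then apply
move (1) once and move (2) exactly $\ell_1$ times.
\end{proof}

\section{Local $\gamma$-vectors of barycentric subdivisions}\label{sec:bary}

\subsection{Reduction to a cell and its facet}
For a subdivision $\Delta$ of $2^V$, put $\theta_\emptyset=1$ and
$\theta_F=h(\Delta_F,x)-h(\partial\Delta_F,x)$ for $F\neq\emptyset$; these are the theta
polynomials of \cite{Ath22}. The formula in the next lemma is \cite[Theorem 4.4]{JMS}, and
the $\df_n$ are the derangement polynomials \cite{Brenti,Zhang}. The proof uses neither
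fact.

\begin{lem}\label{lem:theta}
There are polynomials $\df_n\in\GG_n$, $n\geq0$, such that every subdivision $\Delta$ of
$2^V$ satisfies $\ell_V(\Delta,x)=\sum_{F\subseteq V}\theta_F\,\df_{|V\setminus F|}$.
\end{lem}

\begin{proof}
Let $h_F=h(\Delta_F,x)$, and let $h_F^\circ$ be the part of the sum \eqref{eq:h} for $h_F$
that comes from the faces with carrier $F$. Sorting faces by carrier gives
\[
h_F=\sum_{G\subseteq F}(1-x)^{|F\setminus G|}h_G^\circ,
\qquad (1-x)\theta_F=h_F^\circ-xh_F.
\]
Indeed, the second identity is trivial for $F=\emptyset$, and otherwise it restates
$h_F-h_F^\circ=(1-x)h(\partial\Delta_F,x)$.

Work in the ring $\QQ(x)[z_v:v\in V]/(z_v^2:v\in V)$. With $z=\sum_vz_v$ and
$z^F=\prod_{v\in F}z_v$, we have $z^n/n!=\sum_{|F|=n}z^F$. Let $H,H^\circ,\Theta,L$ be the
elements in which $z^F$ has the coefficient $h_F,h_F^\circ,\theta_F,\ell_F(\Delta_F,x)$,
respectively. Then $L=He^{-z}$ and $H=H^\circ e^{(1-x)z}$. So $H=Le^z$ and
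$H^\circ=Le^{xz}$, whence
\[
\Theta=L\,w(z),\qquad\text{where}\quad w(t)=\frac{e^{xt}-xe^t}{1-x}.
\]
The formula follows if we define $\df_n$ by $1/w=\sum_n\df_nt^n/n!$.

We have $w(0)=1$, $w'(0)=0$ and $w''=(1+x)w'-xw$. Therefore $y=-w'/w=\sum_ny_nt^n/n!$
satisfies
\[
y(0)=0,\qquad y'=x+(1+x)y+y^2,\qquad (1/w)'=y\cdot(1/w).
\]
Comparing coefficients, we get by induction first $y_n\in\GG_{n+1}$ and then
$\df_n\in\GG_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:facet}]
Let $\Delta=\sd(\Gamma)$. By Lemma~\ref{lem:theta} it suffices to show that
$\theta_F\in\GG_{|F|}$ for $F\neq\emptyset$. As in \cite{Sta94,EK}, we cap off the ball
$\Gamma_F$: glue a second copy of it, regarded as a single cell $\kappa$, along
$\partial\Gamma_F$. The result is a sphere, which we fill with a cell $\tau$ of dimension
$|F|$. This gives a regular CW-complex with $\sd(\partial\kappa)=\partial\Delta_F$.
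Separating the chains in $\partial\tau$ that contain $\kappa$, we find
\[
h(\sd(\partial\tau),x)=h(\Delta_F,x)+x\,h(\partial\Delta_F,x).
\]
Hence $\theta_F$ is the polynomial in Theorem~\ref{thm:facet}.
\end{proof}

\subsection{Nested families of subspaces}
From now on we fix a regular CW-complex $X$.

\begin{dfn}
A \textbf{family} $U$ assigns to every cell $\tau$ a subspace $U_\tau$ of a
finite-dimensional $\kk$-vector space, such that $U_\pi\subseteq U_\tau$ for $\pi\leq\tau$.
The cellular cochains $v$ on $\overline\tau$ with $v(\pi)\in U_\pi$ for all $\pi$ form a
subcomplex, whose cohomology we denote by $H^j(\tau,U)$. The family has
\textbf{level $m$} if $U_\tau=0$ whenever $\dim\tau<m$, and $H^j(\tau,U)=0$ for all $\tau$
and all $j>m$.
\end{dfn}

For instance, the constant family $U_\tau=\kk$ has level $0$, since closed cells are
contractible. If $U$ has level $m$ and $\dim\tau>m$, then the vanishing of the top
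cohomology says that
\begin{equation}\label{eq:span}
U_\tau=\sum_{\pi\lessdot\tau}U_\pi.
\end{equation}
We write $0\to U'\to U\to U''\to0$ if a single linear map sends each $U_\tau$ onto
$U''_\tau$ with kernel $U'_\tau$. For every $\tau$ this yields a long exact sequence in
cohomology.

\begin{lem}\label{lem:step}
Let $U$ have level $m$. Put $c(\tau)=\dim U_\tau$ if $\dim\tau>m$ and $c(\tau)=0$
otherwise, and let
\[
b(\tau)=\sum_{\pi\leq\tau}(-1)^{\dim\pi-m-1}c(\pi).
\]
Then there are families $C$ of level $m+1$ and $D$ of level $m+2$ with
$\dim C_\tau=c(\tau)$ and $\dim D_\tau=b(\tau)-c(\tau)$ for all $\tau$.
\end{lem}

\begin{proof}
Let $C_\tau=U_\tau$ if $\dim\tau>m$, and $C_\tau=0$ otherwise. The cochains of degree
greater than $m$ are unchanged, so $C$ has level $m+1$. We obtain $D$ as the kernel of a
map onto $C$.

\smallskip\noindent\textit{Step 1: a family $B$ of level $m+1$ with dimensions $b$.}
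The dual of the cochain complex of $U$ on $\overline\tau$ has the terms
\[
(L_j)_\tau=\bigoplus_{\pi\leq\tau,\ \dim\pi=j}U_\pi^*.
\]
Each $L_j$ is a family in $\bigoplus_{\dim\pi=j}U_\pi^*$. The differential $\partial$ sends
$\lambda\in U_\pi^*$ to the sum of its restrictions to the $U_\rho$ with $\rho\lessdot\pi$,
and so it does not depend on $\tau$. Define a family $B=B(U)$ by
$B_\tau=\partial(L_{m+1})_\tau\subseteq(L_m)_\tau$. It vanishes on cells of dimension at
most $m$. The dual complex is exact in degrees greater than $m$. Hence
$\dim B_\tau=b(\tau)$, and
\[
0\to B(C)\to L_{m+1}\to B(U)\to0.
\]
We show by descending induction on $m$ that $B(U)$ has level $m+1$. If $m\geq\dim X$, it is
zero. Otherwise let $j>m+1$. The family $L_{m+1}$ is a direct sum, over the $(m+1)$-cells
$\rho$, of families that equal $U_\rho^*$ on the cells $\pi\geq\rho$ and $0$ elsewhere. By
Lemma~\ref{lem:interval}, such a summand has cohomology only for $\tau=\rho$, in degree
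$m+1$. So $H^j(\tau,L_{m+1})=0$. By induction $H^{j+1}(\tau,B(C))=0$, and thus
$H^j(\tau,B(U))=0$.

\smallskip\noindent\textit{Step 2: a map from $B$ onto $C$.}
Choose a basis of $U_\rho$ for every $m$-cell $\rho$, and a scalar $t_{\rho,e}\in\kk$ for
every vector $e$ in this basis. For $\lambda=(\lambda_\rho)\in\bigoplus_{\dim\rho=m}U_\rho^*$
put
\[
\varphi(\lambda)=\sum_{\rho,e}t_{\rho,e}\,\lambda_\rho(e)\,e.
\]
Then $\varphi(B_\tau)\subseteq C_\tau$ for all $\tau$. For an $(m+1)$-cell $\pi$, consider
\[
\varphi\partial\colon U_\pi^*\to U_\pi,\qquad
\lambda\mapsto\sum_{\rho\lessdot\pi}\sum_e t_{\rho,e}\,\lambda(e)\,e.
\]
By \eqref{eq:span}, the vectors $e$ in this sum include a basis of $U_\pi$. Setting the
scalars equal to $1$ on that basis and to $0$ elsewhere makes the map bijective. So its
determinant is a nonzero polynomial in the $t_{\rho,e}$. As $\kk$ is infinite, one choice
of scalars makes the determinants nonzero for all $\pi$. Since $B_\pi=\partial U_\pi^*$,
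the map $\varphi\colon B_\pi\to C_\pi$ is then bijective for every $(m+1)$-cell $\pi$. By
\eqref{eq:span} and induction on $\dim\tau$, we get $\varphi(B_\tau)=C_\tau$ for all
$\tau$.

\smallskip\noindent\textit{Step 3: the kernel.}
Let $D_\tau=B_\tau\cap\ker\varphi$, so that $0\to D\to B\to C\to0$. This family has
dimensions $b-c$ and vanishes on cells of dimension at most $m+1$. For $j>m+2$, both
$H^{j-1}(\tau,C)$ and $H^j(\tau,B)$ vanish, and hence so does $H^j(\tau,D)$.
\end{proof}

\subsection{Counting chains}
Define two operators on the functions from the cells of $X$ to $\QQ(x)$ by
\[
(\zeta f)(\tau)=\sum_{\pi\leq\tau}f(\pi),\qquad
(\varepsilon f)(\tau)=\sum_{\pi\leq\tau}(-1)^{\dim\pi}f(\pi).
\]
Lemma~\ref{lem:interval} shows that $\varepsilon^2=1$. The operator $1-x\zeta$ is
triangular with diagonal entries $1-x$, so it is invertible. For a family $U$ of a
specified level $m$, with $u(\tau)=\dim U_\tau$, we set
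\[
N_U=u-(-1)^mx\,\varepsilon u,\qquad
p_U(\tau)=(1-x)^{\dim\tau-m}\,\big((1-x\zeta)^{-1}N_U\big)(\tau).
\]

\begin{lem}\label{lem:rec}\leavevmode
\begin{enumerate}
\item The constant family $U_\tau=\kk$, of level $0$, has
$p_U(\tau)=h(\sd(\partial\tau),x)$.
\item Let $U$, $C$ and $D$ be as in Lemma~\ref{lem:step}. Then
\[
p_U(\tau)=\begin{cases}
0&\text{if }\dim\tau<m,\\
\dim U_\tau&\text{if }\dim\tau=m,\\
(1+x)\,p_C(\tau)+2x\,p_D(\tau)&\text{if }\dim\tau>m.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Closed cells have Euler characteristic $1$, so $N_U=(1-x)u$. Moreover,
\[
(1-x)(1-x\zeta)^{-1}=\sum_{k\geq0}\Big(\frac{x}{1-x}\Big)^k(\zeta-1)^k,
\]
and $((\zeta-1)^ku)(\tau)$ counts the chains $\pi_1<\cdots<\pi_k<\tau$. Now compare with
\eqref{eq:h}.

(2) The function $u_0=u-c$ is supported on the $m$-cells. By definition
$b=(-1)^{m+1}\varepsilon c$, and therefore also $c=(-1)^{m+1}\varepsilon b$. It follows
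that
\[
N_U=(1-x\zeta)u_0+c+xb,\qquad N_C=c-xb,\qquad N_D=(1-x)(b-c).
\]
The identity
\begin{equation}\label{eq:key}
(1-x)(c+xb)=(1+x)(c-xb)+2x(b-c)
\end{equation}
thus gives
\[
N_U=(1-x\zeta)u_0+\frac{1+x}{1-x}\,N_C+\frac{2x}{(1-x)^2}\,N_D,
\]
and so $p_U=u_0+(1+x)p_C+2xp_D$. By triangularity, each of $p_U$, $p_C$, $p_D$ vanishes on
the cells whose dimension is below the level of its family. The three cases follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facet}]
We claim that every family $U$ of level $m\leq n$ satisfies
\[
q_U:=p_U(\tau)-(1+x)\,p_U(\kappa)\in\GG_{n-m}.
\]
By Lemma~\ref{lem:rec}(1), the theorem is the case of the constant family. We use induction
on $n-m$ and Lemma~\ref{lem:rec}(2). If $n=m$, then $q_U=\dim U_\tau\geq0$. If $n=m+1$,
then $p_C(\tau)=\dim U_\tau$ and $p_D(\tau)=0$, so
\[
q_U=(1+x)(\dim U_\tau-\dim U_\kappa).
\]
This lies in $\GG_1$ because $U_\kappa\subseteq U_\tau$. If $n\geq m+2$, then
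\[
q_U=(1+x)\,q_C+2x\,q_D\in(1+x)\,\GG_{n-m-1}+x\,\GG_{n-m-2}\subseteq\GG_{n-m}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{exmp}
Let $U$ be the constant family. Then $\varphi$ places the vertices at generic points $t_v$
of a line, and $D_\pi$ is the space of affine dependencies among the vertices of $\pi$:
\[
D_\pi=\Big\{(\lambda_v)_{v\leq\pi}:\ \sum_v\lambda_v=\sum_vt_v\lambda_v=0\Big\}.
\]
If $\Gamma$ is the stellar subdivision of a triangle, capping off gives a tetrahedron
$\tau$ with a facet $\kappa$. Here $\dim D_\tau=2$ and $\dim D_\kappa=1$, so $q_D=1+x$.
Applying Lemma~\ref{lem:step} to $C$ gives a family of level $2$ with dimension $1$ at both
$\kappa$ and $\tau$, and a family of level $3$ with dimension $(4-1)-1=2$ at $\tau$. Hence
$q_C=4x$ and $\theta_V=q_U=6x(1+x)$. All $\theta_F$ with $\emptyset\neq F\subsetneq V$
vanish, and $\df_3=x(1+x)$. So $\ell_V(\sd(\Gamma),x)=7x+7x^2$, in agreement with
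\cite[Example 4.5]{JMS}.
\end{exmp}

\end{document}
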